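\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\LO{\mathbb{L}}
\def\H{\mathbb{H}}
\def\S{\mathbb{S}}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{defi}{Definition}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{remark}[defi]{Remark}
\newenvironment{proof}{\rm \trivlist \item[\hskip \labelsep{\it Proof}:]}
{\par\nopagebreak \hfill $\Box$ \endtrivlist}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\rule{15cm}{1.5pt}\vspace{0.5cm}

{\Large \bf A short proof of the classification of Lorentzian\\[0.3cm]
flat planes and tori in anti-de Sitter $3$-space}\\
\vspace{0.3cm}\rule{15cm}{1.5pt}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

\begin{abstract}
We give a short proof of the theorem of Le\'on-Guzm\'an, Mira and Pastor that
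classifies the isometric immersions of the Lorentz plane $\LO^2$ into the anti-de
Sitter space $\H_1^3$ by pairs of wave fronts in the hyperbolic plane. The
coordinate frame of such an immersion expresses the identity of the plane as the
difference of two closed $1$-forms of rank one. Both the global asymptotic
coordinates and the decomposition of the surface as a product of two curves are read
off from this fact. The classification of the Lorentzian flat tori of $\H_1^3$
follows in a few lines.
\end{abstract}

\section{Introduction}

It has been known since Bianchi \cite{Bia} that the flat surfaces of the sphere
$\S^3$ are quaternionic products of two curves, and Kitagawa \cite{Kit} showed how to
obtain these curves from curves in $\S^2$. This note deals with the Lorentzian
counterpart of that theory, namely with the isometric immersions of the Lorentz plane
$\LO^2$ into the anti-de Sitter space $\H_1^3$.

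Dajczer and Nomizu \cite{DaNo} constructed timelike flat surfaces in $\H_1^3$ as
products of curves, and asked if all isometric immersions of $\LO^2$ arise in that
way. The answer was given by Le\'on-Guzm\'an, Mira and Pastor, whose main theorem
\cite[Theorem 22]{LMP} describes these immersions by pairs of wave fronts in $\H^2$
with disjoint ranges of geodesic curvature. Their proof has two substantial stages.
First, the Gauss--Codazzi equations are used to pass to an auxiliary complete flat
surface in $\S^3$, from which global asymptotic coordinates are imported by means of
the classical theorem on Tchebysheff nets \cite{Spi}. Second, the product formula is
established by showing that certain fields are left or right invariant, and that two
specially built frames solve the same differential system.

Our purpose is to replace both stages by one short argument. We write the immersion
and its partial derivatives as $f=a\bar b$, $f_x=ai\bar b$, $f_y=ak\bar b$, with $a,b$
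taking values in the group $\H_1^3$. The forms $\alpha=\bar a\,da$ and
$\beta=\bar b\,db$ then satisfy
\[
\alpha-\beta=i\,dx+k\,dy ,
\]
and the equality of mixed partial derivatives forces each of them to be closed and of
rank one. Hence they are multiples of exact forms $du$ and $dv$. The displayed
identity shows that $(u,v)$ are global coordinates, and $a=a(u)$, $b=b(v)$ holds by
construction. The second fundamental form plays no role in this argument, and neither
does the causal character of the asymptotic curves. Besides elementary calculus, we
only use the double covering of the unit tangent bundle of $\H^2$ by $\H_1^3$, which
is already needed to state the theorem. We also find that the pair of fronts is
unique.

The closest earlier approach is spinorial. The idea of lifting a parallel frame to
the spin group, and of finding in this lift the two curves and their natural
parameters, is used by Bayard \cite{Bay} for flat surfaces in $\R^4$ and flat tori in
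$\S^3$. Patty \cite{Pat} obtained by spinorial methods a conformal representation of
the timelike flat surfaces of $\H_1^3$, and from it the product formula locally. Both
works start from a representation theorem for solutions of a Dirac equation. Our pair
$(a,b)$ is a lift of the same kind, but we construct it directly, and the contribution
here is the passage from it to the global theorem. The normalization of $u,v$ by the
Euclidean metric $dx^2+dy^2$ is taken from \cite{LMP}, as is the description of the
curves in terms of fronts. The theorem involves the hypothesis that a certain explicit
plane map is a diffeomorphism. Akamine and Umehara \cite{AkUm} have recently
determined when this happens; we do not need their result.

The note is arranged as follows. Section 2 fixes the algebraic notation. Section 3
contains the argument outlined above. In Section 4 we translate it into the language
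of fronts, obtaining the main theorem (Theorem \ref{main}), and we deduce the
classification of flat tori (Theorem \ref{tori}). All maps are $C^\infty$, and
statements of \cite{LMP} are numbered as in its arXiv version.

\section{The group structure of $\H_1^3$}

As in \cite{LMP}, we regard $\R_2^4$ as the associative algebra with basis $1,i,j,k$
and relations
\[
i^2=-1,\quad j^2=k^2=1,\quad ij=-ji=k,\quad ki=-ik=j,\quad kj=-jk=i .
\]
Conjugation $z\mapsto\bar z$ changes the signs of $i,j,k$ and reverses products. The
metric is $\la z,z\ra=-z\bar z$, so the basis is orthonormal, with $1,i$ timelike and
$j,k$ spacelike. The quadric $\H_1^3=\{z: z\bar z=1\}$ is a group isomorphic to
$SL(2,\R)$. Its isometry group is $O(2,2)$, which contains the maps
$z\mapsto az\bar b$ for $a,b\in\H_1^3$. If $a$ is a map into $\H_1^3$, then
$\bar a\,da$ takes imaginary values and $d\bar a=-(\bar a\,da)\,\bar a$.

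Much of the computation takes place in the plane $V={\rm span}\{i,k\}$, where we put
\[
e(\theta)=\cos\theta\; i+\sin\theta\; k .
\]
The elements of $V$ anticommute with $j$. If $\det$ denotes the determinant in the
basis $(i,k)$, the multiplication table gives
\begin{equation}\label{comm}
qp-pq=2\det(p,q)\,j\qquad (p,q\in V).
\end{equation}

Let $\H^2$ be the sheet through $i$ of the set of imaginary $z$ with
$\la z,z\ra=-1$. Its unit tangent bundle $TU(\H^2)$ consists of the orthonormal pairs
$(\gamma,\nu)$ of imaginary elements with $\gamma\in\H^2$. The map
\[
\varpi:\H_1^3\to TU(\H^2),\qquad \varpi(a)=(a\,i\,\bar a,\ a\,k\,\bar a),
\]
is a covering with fibers $\{a,-a\}$. This is the standard fact that $PSL(2,\R)$ acts
simply transitively on $TU(\H^2)$.

\section{A global product formula}

We view $\LO^2$ as $\R^2$ with the metric $-dx^2+dy^2$. An isometric immersion
$f:\LO^2\to\H_1^3$ will be called \emph{normalized} if $(f,f_x,f_y)=(1,i,k)$ at the
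origin. This can always be achieved by an isometry of $\H_1^3$.

We need the plane case of Hadamard's inversion theorem \cite{Had}, and we include the
usual argument with commuting flows.

\begin{lem}\label{had}
A local diffeomorphism $\Phi:\R^2\to\R^2$ for which $(d\Phi)^{-1}$ is bounded is a
diffeomorphism onto $\R^2$.
\end{lem}

\begin{proof}
The pull-backs by $\Phi$ of the two coordinate vector fields commute, and they are
complete because they are bounded. Their flows define an action of $\R^2$ on the plane
with $\Phi(w\cdot p)=\Phi(p)+w$. All orbits are open, so there is only one. Thus
$w\mapsto w\cdot p$ is onto and its composition with $\Phi$ is a translation. Hence
$\Phi$ is bijective.
\end{proof}

\begin{teo}\label{rep}
Let $f:\LO^2\to\H_1^3$ be a normalized isometric immersion. Then there are a
diffeomorphism $(u,v):\LO^2\to\R^2$ fixing the origin, curves $a_1,a_2:\R\to\H_1^3$
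with $a_n(0)=1$, and functions $\theta_1,\theta_2:\R\to\R$ with
$\bar a_n a_n'=e(\theta_n)$, such that
\begin{equation}\label{prod}
f=a_1(u)\,\overline{a_2(v)},\qquad
i\,dx+k\,dy=e(\theta_1(u))\,du-e(\theta_2(v))\,dv .
\end{equation}
\end{teo}

\begin{proof}
The triple $(1,\bar f f_x,\bar f f_y)$ is orthonormal, and equals $(1,i,k)$ at the
origin. So $(\bar f f_x,\bar f f_y)$ maps $\LO^2$ into $TU(\H^2)$. Let
$b:\LO^2\to\H_1^3$ be its lift by $\varpi$ with $b(0)=1$, and set $a=fb$. Then
\[
f=a\,\bar b,\qquad f_x=a\,i\,\bar b,\qquad f_y=a\,k\,\bar b .
\]
Put $\alpha=\bar a\,da$ and $\beta=\bar b\,db$. Since $df=a(\alpha-\beta)\bar b$, we
have
\begin{equation}\label{diff}
\alpha-\beta=i\,dx+k\,dy .
\end{equation}
In particular $\alpha$ and $\beta$ have the same $j$-component $\kappa$, and
\[
\la d(f_x),f_y\ra=\la \alpha\, i-i\,\beta,\,k\ra=-2\kappa .
\]
The left side is zero, because $\la f_{xy},f_y\ra=0$ and
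$\la f_{xx},f_y\ra=-\la f_x,f_{xy}\ra=0$. So $\alpha$ and $\beta$ take values in $V$.

Write $\alpha=p\,dx+q\,dy$, that is, $a_x=ap$ and $a_y=aq$. By \eqref{comm}, the
equation $a_{xy}=a_{yx}$ reads
\[
q_x-p_y=2\det(p,q)\,j .
\]
The left side lies in $V$ and the right side in $\R j$, so both vanish. Hence $\alpha$
is closed and has rank at most one, and the same is true of $\beta$. As
$\alpha-\beta$ has rank two, both ranks are exactly one at every point.

Since $\LO^2$ is simply connected, the image line of $\alpha$ has a smooth angle
function $\theta_1$. Thus $\alpha=e(\theta_1)\,\xi$ for a real $1$-form $\xi$, and
\[
0=d\alpha=e'(\theta_1)\,d\theta_1\wedge\xi+e(\theta_1)\,d\xi .
\]
The vectors $e$ and $e'$ are independent, so $d\xi=0$ and $d\theta_1\wedge\xi=0$.
Arguing likewise for $\beta$, we get functions $u,v$ on $\LO^2$, vanishing at the
origin, with
\begin{equation}\label{ab}
\alpha=e(\theta_1)\,du,\qquad \beta=e(\theta_2)\,dv,\qquad
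d\theta_1\wedge du=d\theta_2\wedge dv=0 .
\end{equation}
By \eqref{diff}, $(u,v)$ is a local diffeomorphism, and the inverse of its
differential has columns $(\cos\theta_1,\sin\theta_1)$ and
$-(\cos\theta_2,\sin\theta_2)$. These are bounded, so $(u,v)$ is a diffeomorphism onto
$\R^2$ by Lemma \ref{had}. Now \eqref{ab} says that $a$ and $\theta_1$ depend only on
$u$, and that $b$ and $\theta_2$ depend only on $v$. We take $a_1=a$ and $a_2=b$.
\end{proof}

\section{The classification theorems}

Let us recall the terminology of \cite{LMP}. A \emph{front} $\gamma$ in $\H^2$ with
\emph{unit normal} $\nu$ is given by an immersed curve $(\gamma,\nu):\R\to TU(\H^2)$
with $\la\gamma',\nu\ra=0$. It is \emph{regular} if $\gamma'$ never vanishes, and
\emph{closed} if $(\gamma,\nu)$ is periodic. Its \emph{geodesic curvature}
$k_g:\R\to\R\cup\{\infty\}=\R P^1$ is $\la\gamma'',\nu\ra/\la\gamma',\gamma'\ra$ where
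$\gamma'\ne0$, and $\infty$ elsewhere. An \emph{asymptotic lift} of the front is a
curve $a$ in $\H_1^3$ with $\varpi\circ a=(\gamma,\nu)$; it exists and is unique up to
sign. Fronts will always be parametrized so that
\begin{equation}\label{speed}
\la\gamma',\gamma'\ra+\la\nu',\nu'\ra=4 .
\end{equation}

\begin{lem}\label{front}
A curve $a:\R\to\H_1^3$ is an asymptotic lift of a front satisfying \eqref{speed} if
and only if $\bar aa'=e(\theta)$ for some function $\theta$. In that case
$k_g=\cot\theta$.
\end{lem}

\begin{proof}
Write $\bar aa'=\lambda i+\kappa j+\mu k$, $(\gamma,\nu)=\varpi\circ a$ and
$T=aj\bar a$. Since $(az\bar a)'=a\,[\bar aa',z]\,\bar a$ for constant $z$, we get
\[
\gamma'=2\mu\,T-2\kappa\,\nu,\qquad \nu'=-2\lambda\,T-2\kappa\,\gamma .
\]
So $\la\gamma',\nu\ra=0$ means that $\kappa=0$, and then \eqref{speed} means that
$\lambda^2+\mu^2=1$. Finally, $\gamma'=0$ exactly when $\mu=0$, and elsewhere
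$k_g=-\la\gamma',\nu'\ra/\la\gamma',\gamma'\ra=\lambda/\mu$.
\end{proof}

Suppose that $k_g$ omits some value of $\R P^1$. Then $\theta(\R)$ lies in an open
interval of length $\pi$. Hence there is a unique $m\in\Z$ such that $\theta-m\pi$
takes values in $(0,\pi)$ if $\gamma$ is regular, and equals $\pi$ at the singular
points otherwise. The function $\theta-m\pi$ is denoted by $\cot^{-1}k_g$. The normal
$\nu$ is called \emph{positive} if $m$ is even, that is, if we can take
$\theta=\cot^{-1}k_g$. Equivalently, $\sin\theta>0$ in the regular case, and
$\cos\theta=-1$ at the singular points in the other case. Reversing the parameter adds
$\pi$ to $\theta$ and preserves $\nu$ and $k_g$. Therefore \emph{$\nu$ is positive for
exactly one of the two orientations of the parameter}.

\begin{defi}\label{adm}
Two fronts $\gamma_1(u),\gamma_2(v)$ with $(\gamma_n(0),\nu_n(0))=(i,k)$ and geodesic
curvatures $k_1,k_2$ form an \emph{admissible pair} if:
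\begin{enumerate}
\item[i)] $k_1(\R)\cap k_2(\R)=\emptyset$;
\item[ii)] $\gamma_1$ is regular, and $k_1(u)>k_2(v)$ for all $u,v$ if $\gamma_2$ is
regular too;
\item[iii)] $\nu_1$ and $\nu_2$ are positive.
\end{enumerate}
\end{defi}

If i) holds, then \emph{exactly one of the two orderings of the fronts satisfies} ii).
Indeed, at most one of the sets $k_n(\R)$ contains $\infty$, and if neither does they
are disjoint intervals of $\R$.

\begin{remark}
\emph{These are the notions of \cite{LMP}, with two details made precise. By
\eqref{speed}, $u$ is half the arc length of $(\gamma_1,\nu_1)$. This agrees with
\cite[Remark 16]{LMP}; the factor is misprinted as its inverse in
\cite[Theorem 22]{LMP}. Also, for a singular front positivity is reached by reversing
the parameter, rather than the normal as in \cite[Lemma 20]{LMP}. The change
$\nu\mapsto-\nu$ replaces $a$ by $ai$ and $\theta$ by $-\theta$, so it does not affect
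$\cos\theta$.}
\end{remark}

We can now prove the main theorem of \cite{LMP}.

\begin{teo}[Complete examples]\label{main}
Let $\gamma_1(u),\gamma_2(v)$ be an admissible pair, with asymptotic lifts $a_1,a_2$
such that $a_n(0)=1$. Put $\omega_1=\cot^{-1}k_1$, $\omega_2=\pi-\cot^{-1}k_2$, and
assume that
\begin{equation}\label{xy}
x=\int_0^u\cos\omega_1+\int_0^v\cos\omega_2,\qquad
y=\int_0^u\sin\omega_1-\int_0^v\sin\omega_2
\end{equation}
defines a diffeomorphism of $\R^2$ onto $\R^2$. Then $f=a_1(u)\overline{a_2(v)}$, as a
function of $(x,y)$, is an isometric immersion of $\LO^2$ into $\H_1^3$. Moreover,
$(u,v)$ are global characteristic parameters of $f$, in the sense that
$0<\omega_1(u)+\omega_2(v)<\pi$ and the fundamental forms are
\begin{equation}\label{forms}
\begin{aligned}
I&=-\cos(2\omega_1)\,du^2-2\cos(\omega_1-\omega_2)\,du\,dv-\cos(2\omega_2)\,dv^2,\\
II&=2\sin(\omega_1+\omega_2)\,du\,dv,\\
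III&=\cos(2\omega_1)\,du^2-2\cos(\omega_1-\omega_2)\,du\,dv+\cos(2\omega_2)\,dv^2 .
\end{aligned}
\end{equation}

Conversely, every isometric immersion of $\LO^2$ into $\H_1^3$ is obtained in this way,
up to an isometry of $\H_1^3$, from exactly one admissible pair.
\end{teo}

\begin{proof}
For the direct part, positivity gives $\bar a_na_n'=e(\theta_n)$ with
$\theta_1=\omega_1$ and $\theta_2=\pi-\omega_2$. So \eqref{xy} is the integrated form
of the second equation in \eqref{prod}, and
\begin{equation}\label{df}
df=a_1\big(e(\theta_1)\,du-e(\theta_2)\,dv\big)\bar a_2=a_1(i\,dx+k\,dy)\,\bar a_2 .
\end{equation}
Hence $\la df,df\ra=-dx^2+dy^2$, and $N=a_1j\bar a_2$ is a unit normal, with
\[
dN=a_1\big(e(\theta_1)\,du+e(\theta_2)\,dv\big)\,j\,\bar a_2 .
\]
The expressions \eqref{forms} for $I=\la df,df\ra$, $II=-\la df,dN\ra$ and
$III=\la dN,dN\ra$ now follow from
\[
\la e(s)j,e(t)j\ra=-\la e(s),e(t)\ra=\cos(s+t),\qquad \la e(s),e(t)j\ra=\sin(s-t).
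\]
The function $\theta_2-\theta_1=\pi-(\omega_1+\omega_2)$ avoids $\pi\Z$ by i). By ii)
it lies in $(0,\pi)$ at some point: use $k_1>k_2$ if $\gamma_2$ is regular, and
otherwise a point where $\theta_2=\pi$. So it lies in $(0,\pi)$ everywhere.

For the converse, normalize $f$ and apply Theorem \ref{rep}. By Lemma \ref{front},
$a_1,a_2$ are asymptotic lifts of fronts with curvatures $k_n=\cot\theta_n$. The second
equation in \eqref{prod} shows that $e(\theta_1(u))$ and $e(\theta_2(v))$ are
independent for all $(u,v)\in\R^2$, which is condition i).

To arrange ii), consider $\sigma(z)=j\bar zj$. This is the reflection of $\R_2^4$ that
fixes $1,i,k$, so the normalized immersions congruent to $f$ are $f$ and
$\sigma\circ f$. The curves $\hat a_n=ja_nj$ lie in $\H_1^3$ and satisfy
\[
\sigma\circ f=\hat a_2(v)\,\overline{\hat a_1(u)},\qquad
\overline{\hat a_n}\,\hat a_n'=-e(\theta_n)=e(\theta_n+\pi).
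\]
Thus \eqref{prod} holds for $\sigma\circ f$, with the data $(v,\hat a_2,\theta_2+\pi)$
in the first place and $(u,\hat a_1,\theta_1+\pi)$ in the second. This interchanges
$k_1$ and $k_2$, so ii) holds for exactly one of $f$ and $\sigma\circ f$, which we now
call $f$.

Finally, \eqref{prod} is preserved when the parameter of $a_n$ is reversed and $\pi$
is added to $\theta_n$. So exactly one choice of the signs of $u$ and $v$ gives iii).
The pair is then admissible, and \eqref{prod} says that $f=a_1\bar a_2$ and that the
map \eqref{xy} is the inverse of the diffeomorphism $(u,v)$.

As for uniqueness, if $f$ comes from an admissible pair, then by \eqref{df} it is
normalized and
\begin{equation}\label{recover}
\varpi(a_1(u))=(f_x\bar f,\ f_y\bar f),\qquad
\varpi(a_2(v))=(\bar ff_x,\ \bar ff_y).
\end{equation}
So $f$ determines $a_1(u)$ and $a_2(v)$ as maps on $\LO^2$. It therefore determines the
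forms $e(\theta_1)du$ and $e(\theta_2)dv$, and with them $u$ and $v$ up to sign. We
have just seen that ii) and iii) settle the remaining choices.
\end{proof}

Formula \eqref{recover} also leads quickly to the description of flat tori in
\cite[Theorem 23]{LMP}, which was proved there by adapting a covering argument of
Dadok and Sha \cite{DaSh}. As in \cite{LMP}, we identify the universal covering of a
Lorentzian flat torus with $\LO^2$. This is justified by the theorem of Carri\`ere
\cite{Car} that every compact flat Lorentzian manifold is geodesically complete.

\begin{teo}[Flat tori]\label{tori}
Let $\gamma_1,\gamma_2$ be closed fronts with $(\gamma_n(0),\nu_n(0))=(i,k)$ and
$k_1(\R)\cap k_2(\R)=\emptyset$, ordered and oriented so as to form an admissible pair.
Then \eqref{xy} is a diffeomorphism, and the immersion $f$ of Theorem \ref{main} covers
a Lorentzian flat torus immersed in $\H_1^3$. Conversely, every Lorentzian flat torus
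immersed in $\H_1^3$ arises in this way, up to an isometry of $\H_1^3$.
\end{teo}

\begin{proof}
If $(\gamma_n,\nu_n)$ has period $T_n$, then $a_n(t+T_n)=\pm a_n(t)$, so $a_n$ and
$e(\theta_n)$ have period $2T_n$. The differential of \eqref{xy} is thus doubly
periodic. Its determinant $\sin(\theta_1-\theta_2)$ never vanishes, so its inverse is
bounded and Lemma \ref{had} applies. Clearly $f$ descends to
$\R^2/(2T_1\Z\times2T_2\Z)$.

Conversely, write the torus as $\LO^2/\Gamma$, where $\Gamma$ acts freely by
orientation preserving isometries. The linear part of such an isometry is
${\rm diag}(t,1/t)$ in a null basis, and there is a fixed point if $t\neq1$. So
$\Gamma$ is a lattice of translations. Represent the lifted immersion
$f:\LO^2\to\H_1^3$ as in Theorem \ref{main}. The maps $f,f_x,f_y$ are
$\Gamma$-invariant. By \eqref{recover}, each element of $\Gamma$ preserves $a_1(u)$ up
to a constant sign. It therefore preserves $\bar a_1\,da_1=e(\theta_1)\,du$, and so it
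preserves $du$ up to a constant sign. Hence each $\tau\in2\Gamma$ satisfies
\[
u\circ\tau=u+s_\tau,\qquad a_1(u+s_\tau)=a_1(u)
\]
for some constant $s_\tau$. Not all the $s_\tau$ vanish, since the unbounded function
$u$ cannot descend to the compact surface $\LO^2/2\Gamma$. Thus $a_1$ is periodic and
$\gamma_1$ is closed. The same argument applies to $\gamma_2$.
\end{proof}

\end{document}
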